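# Tight Bounds for Parametrized Metrical Service Systems at Every Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a parametrized metrical service system (MSS), a server chases a sequence of sets, each taken from a list of $m$ sets known in advance. Gan, Sun and Umboh recently gave a $2m$-competitive deterministic algorithm on weighted stars, and found the order of the randomized competitive ratio on 2-level hierarchically separated trees (HSTs). The deterministic ratio on two levels, and both ratios on deeper trees, remained open.

We determine both ratios for every fixed number $k$ of levels. Start from an $m$-element antichain, pass $j$ times to the poset of nonempty downsets, and let $w_j$ be the width of the result. The randomized ratio is $\Theta_k(w_{k-1})$ and the deterministic ratio is $\Theta_k(w_0w_1\cdots w_{k-1})$. We identify the latter up to a factor $1+o(1)$. On two levels it is $(\frac12+o(1))\,m\binom{m}{\lceil m/2\rceil}$, so randomization gains a factor $\Theta(m)$. Three request types already force a ratio that grows as a tower in $k$. On weighted stars the deterministic ratio is exactly $m-1$, and no bound in terms of $m$ extends to task systems.

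## 1 Introduction

In a *metrical task system* (MTS), a server in an $n$-point metric space receives a sequence of cost vectors. It pays for its movement and for the cost at its position. Borodin, Linial and Saks [2] showed that the deterministic competitive ratio is $2n-1$. The worst-case randomized ratio is $\Theta(\log^2 n)$ [3, 4]. A *metrical service system* [6] has all costs in $\{0,\infty\}$, so each request is a set that the server must enter.

Applications often allow few kinds of requests, and one then wants bounds that do not depend on $n$. One option is to restrict the size of each requested set; see Coester and Tudose [7] for the optimal deterministic order. We restrict the number of different sets.

**Parametrized MSS.** Bubeck and Rabani [5] introduced the model in which all requests come from $m$ known types. Write $c^{\rm det}_{k,m}$ and $c^{\rm rand}_{k,m}$ for the optimal deterministic and randomized ratios in the worst case over $k$-level HSTs. They proved that both are $\Theta(m)$ for $k=1$, and that
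$$\binom{m}{\lfloor m/2\rfloor}\le c^{\rm det}_{2,m}\le m2^m .$$

Gan, Sun and Umboh [9] gave a strictly $2m$-competitive deterministic algorithm on weighted stars and proved $c^{\rm rand}_{2,m}=\Theta\big(\binom m{\lceil m/2\rceil}\big)$. For deeper trees they showed $c^{\rm rand}_{k,m}=\Omega(A_{k-1})$, where $A_0=m$ and $A_{j+1}=\binom{A_j}{\lceil A_j/2\rceil}$. This is unbounded in $k$ when $m\ge4$. The following questions are left open in [9].

**Question 1.** What are the tight ratios on $k$-level HSTs? In particular, can a deterministic algorithm match the randomized bound on two levels?

**Question 2.** Is the ratio bounded for three request types on HSTs, or on the line?

**Question 3.** Does the result for weighted stars extend to parametrized MTS?

### 1.1 Our Contributions

Let $P_0=[m]$, with no two elements comparable. Let $P_{j+1}$ consist of the nonempty downsets of $P_j$, ordered by inclusion. Thus $P_1$ consists of the nonempty subsets of $[m]$, and $P_2$ is the free distributive lattice on $m$ generators. Let $w_j$ be the size of a largest antichain of $P_j$, so that $w_0=m$ and $w_1=\binom m{\lceil m/2\rceil}$.

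Write $\max D$ for the set of maximal elements of $D$, and define
$$r(i)=1\quad(i\in P_0),\qquad r(D)=\sum_{a\in\max D}r(a)\quad(D\in P_{j+1}),\qquad N_{k,m}=\max_{D\in P_k}r(D).$$
Throughout, $k\ge1$ and $m\ge2$. A subscript $k$ in asymptotic notation means that the constant may depend on $k$.

**Deterministic algorithms on HSTs.** Our main result gives the ratio, including its leading constant, at every depth.

**Theorem 1.1.** *We have*
$$N_{k,m}-1\ \le\ c^{\rm det}_{k,m}\ \le\ \big(1+O_k(m^{-1/4})\big)N_{k,m},\qquad N_{k,m}=\Theta_k(w_0w_1\cdots w_{k-1}).$$

Here $N_{1,m}=m$. The LYM inequality gives $N_{2,m}=\max_\ell \ell\binom m\ell=\lceil m/2\rceil\binom m{\lceil m/2\rceil}$. Hence the second part of Question 1 has a negative answer.

**Corollary 1.2.** $c^{\rm det}_{2,m}=(\frac12+o(1))\,m\binom m{\lceil m/2\rceil}=(1+o(1))\sqrt{m/(2\pi)}\;2^m$.

**Randomized algorithms on HSTs.** The randomized ratio depends only on the last of the widths.

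**Theorem 1.3.** $\frac12\lfloor w_{k-1}/2\rfloor\le c^{\rm rand}_{k,m}\le 2^{O(k)}w_{k-1}$.

Thus $c^{\rm det}_{k,m}=\Theta_k\big(\prod_{j=1}^k c^{\rm rand}_{j,m}\big)$. For $k\ge3$, the lower bound of [9] is far from tight. Korshunov's formula for Dedekind numbers (see [10, Theorem 1.1]) gives $\log_2|P_2|=w_1+\Theta(2^{m/2}/\sqrt m)$. Since $w_2\ge|P_2|/2^m$, we get $w_2/A_2=\exp(\Omega(2^{m/2}/\sqrt m))$, and the gap widens at higher levels.

**Three request types.** These bounds also address Question 2.

**Corollary 1.4.** *For $m\ge3$, $c^{\rm rand}_{k,m}$ is at least a tower of twos of height $k-O(1)$. The deterministic ratio on finite subsets of the line is unbounded.*

Mere unboundedness on HSTs can also be extracted from the three-type construction of [9] for general metrics, which is within a factor 2 of an ultrametric. That construction is a weighted tree of depth two. It therefore shows that Theorem 1.1 cannot allow arbitrary edge weights beyond depth one.

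**Weighted stars.** At depth one we obtain the exact ratio and answer Question 3.

**Theorem 1.5.**

*(a) The optimal deterministic ratio for MSS with $m$ request types on weighted stars is exactly $m-1$.*

*(b) For even $n$, the optimal deterministic ratio for MTS with two request types on $n$-leaf weighted stars is at least $n-1$, and hence is $\Theta(n)$.*

Part (a) refines the analysis of [9]. It allows the usual additive constant, whereas their bound $2m$ is strict. For uniform metrics, [5] states the value $\min\{m,n\}$, but the lower-bound argument there gives one less.

### 1.2 Our Techniques

**Partial unmarking.** As in the two-level algorithm of [5], we stay in a subtree until we have evidence that it is expensive. Our evidence against a level-$j$ subtree is an element of $P_j$. We mark these elements and move to a child that handles every marked one. If there is no such child, the marked elements generate a downset, which is evidence for the next level.

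The new step is to unmark only the *maximal* marked elements. They suffice to justify the evidence and they form an antichain, so the leading cost is governed by the width of $P_j$ rather than its size.

**Lower bounds.** For $k=2$, our deterministic instance is essentially the tree used in [5]. We count movement at all levels, using the averaging argument of Manasse, McGeoch and Sleator [13]. Our randomized instance is the lifting construction of [5, 9], applied to a largest antichain of $P_{k-1}$.

**Counting antichains.** To match the bounds we prove $\log|P_{j+1}|=O_j(w_j)$. For $j=1$, Kleitman's theorem [11] gives a sharper statement. We use the recursion of Kleitman and Winston [12], which was applied to antichains in [1, 14]. It requires that large subsets contain many comparable pairs. We deduce this from the fact that long intervals in $P_j$ are wide. Closely related posets occur in the theory of better quasi-orders [8].

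## 2 Preliminaries

An instance consists of a finite metric space, a starting point, and nonempty sets $K_1,\dots,K_m$, not necessarily distinct. A point *serves* type $i$ if it lies in $K_i$. After each request the server must be at a point serving it, and the cost is the distance travelled.

An algorithm is $c$-competitive if its expected cost is at most $c\cdot\mathrm{OPT}$ plus a constant independent of the request sequence. Randomized algorithms face an oblivious adversary. We allow several moves per request, since shortcutting them does not increase the cost.

**HSTs.** A $k$-level HST is a rooted tree with its leaves at level $0$ and its root at level $k$, together with numbers $0<C_1\le\dots\le C_k$. Two leaves whose lowest common ancestor is at level $j$ are at distance $C_j$. We identify a node with its subtree.

For an interval $I$ of requests, let $\mathrm{opt}_v(I)\in[0,\infty]$ be the least cost of serving $I$ inside $v$, with a free choice of starting leaf. If $I_1,I_2,\dots$ are subintervals of $I$, each ending no later than the next begins, then
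$$\mathrm{opt}_v(I)\ge\sum_i\mathrm{opt}_v(I_i).\tag{1}$$
A solution inside a node $v$ of level $j\ge1$ either changes child or stays in one child. Therefore
$$\mathrm{opt}_v(I)\ge\min\Big\{C_j,\ \min_{u\text{ child of }v}\mathrm{opt}_u(I)\Big\}.\tag{2}$$

**Handling.** A leaf *handles* $i\in P_0$ if it serves type $i$. A level-$(j+1)$ node *handles* $D\in P_{j+1}$ if one of its children handles every element of $D$. For a level-$j$ node $v$, let $U(v)$ be the set of elements of $P_j$ that $v$ does not handle. This set is upward closed.

**Basic estimates.** Write ${\downarrow}X$ for the downset generated by $X$, and put $\Pi_j=w_0\cdots w_{j-1}$, with $\Pi_0=1$. By induction, $r(a)\le\Pi_j$ for $a\in P_j$. Distinct subsets of an antichain that have equal size generate incomparable downsets, so
$$w_{j+1}\ge\binom{w_j}{\lceil w_j/2\rceil}\ge\max\Big\{w_j,\frac{2^{w_j}}{w_j+1}\Big\}.\tag{3}$$
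Grouping downsets by cardinality gives $|P_j|\le w_j|P_{j-1}|$. Since $|P_1|<2^m\le2\sqrt m\,w_1$, it follows that
$$|P_j|\le 2m^{-1/2}\,\Pi_{j+1}\qquad(j\ge1).\tag{4}$$

**The token argument [13].** Fix a deterministic algorithm on $n$ points, and put a token on each of the $n-1$ points it does not occupy. When the algorithm moves from $x$ to $x'$, the token on $x'$ moves to $x$. We will associate an offline server with each token.

Suppose that the algorithm's cost is unbounded, and that these servers together pay at most $1+\varepsilon$ times that cost, plus a constant. Comparing with the cheapest server shows that the ratio is at least $(n-1)/(1+\varepsilon)$.

## 3 Weighted Stars

Each leaf $x$ has a weight $d_x$, and distinct leaves $x,x'$ are at distance $d_x+d_{x'}$.

*Proof of Theorem 1.5(a).* The lower bound is the paging bound. It is also the case $k=1$ of Proposition 4.2 below.

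For the upper bound, if some leaf serves all types, move there and stay. Otherwise we use the charging scheme of [9]. Consider the modified cost in which a solution pays $d_x$ whenever it enters a leaf $x$, including its first leaf. Let $O_t$ be the optimal modified cost of the first $t$ requests, with $O_0=0$, and let $y_t=O_t-O_{t-1}\ge0$.

When the current leaf does not serve request $t$, move to the last leaf $x$ of a solution attaining $O_t$. Suppose that solution last entered $x$ at step $s$. Then $x$ serves requests $s,\dots,t$, and $d_x\le y_s+\dots+y_t$. Charge the move to these steps.

Fix a step $\ell$. If a move at time $t$ charges $\ell$, the new leaf serves all types seen in $[\ell,t]$. These types therefore form a nonempty proper subset of $[m]$, and the next move is caused by a type outside this subset. So $\ell$ is charged at most $m-1$ times.

Let $d^*=\max_xd_x$. On $T$ requests the algorithm pays at most $d^*+2(m-1)O_T$. An optimal trajectory pays each visited leaf's weight twice, except at its two ends, so $2O_T\le\mathrm{OPT}+2d^*$. The algorithm thus pays at most $(m-1)\mathrm{OPT}+(2m-1)d^*$. ∎

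*Proof of Theorem 1.5(b).* We adapt the paired construction of [5]. Let $M$ be large. Take leaves $(i,s)$ of weight $M^i$, for $1\le i\le n/2$ and $s\in\{0,1\}$. Task $s$ costs $M^{-i}$ at $(i,s)$ and $0$ at $(i,1-s)$. When the algorithm is at $(i,s)$, issue task $s$. The algorithm pays at least $M^{-i}$, whether or not it moves.

While the algorithm is at $(i,s)$, keep the server of the token on $(j,t)$ at $(j,t)$ if $j\ge i$, and at $(j,1-s)$ if $j<i$. Each server then pays at most $M^{-i-1}$ for the task.

Suppose the algorithm moves to $(i',s')$ at cost $\mu=M^i+M^{i'}$. The server of the displaced token pays at most $\mu$. Any other server moves only if $j<\max\{i,i'\}$, and then pays $2M^j\le2\mu/M$.

The servers together pay at most $1+3n/M$ times the algorithm's cost. Apply the token argument and let $M\to\infty$. The upper bound $2n-1$ is from [2]. ∎

## 4 Deterministic Competitive Ratio on HSTs

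### 4.1 Lower Bound

**Construction.** For $i\in P_0$, let $T_i$ be a leaf serving every type except $i$. For $D\in P_{j+1}$, let $T_D$ be a level-$(j+1)$ node whose children are copies of $T_a$ for $a\in\max D$. We call $a$ the *name* of $T_a$. This tree has $r(a)$ leaves.

**Lemma 4.1.** *If $a,b\in P_j$ and $b\not\le a$, then $T_b$ handles $a$.*

*Proof.* This is clear for $j=0$. For $j\ge1$, choose $b'\in\max b$ with $b'\notin a$. Since $a$ is a downset, $b'\not\le a'$ for every $a'\in a$. By induction, the child $T_{b'}$ handles every element of $a$. ∎

**Proposition 4.2.** *$c^{\rm det}_{k,m}\ge N_{k,m}-1$. The same lower bound holds over finite subsets of the line.*

*Proof.* Choose $D\in P_k$ with $r(D)=N:=N_{k,m}$, and let $M\ge2N$. Give the leaves of $T_D$ any metric in which leaves with lowest common ancestor at level $i$ are at distance between $M^i$ and $2NM^i$.

The HST with $C_i=M^i$ is one such metric. Another lies on the line. Inductively, the at most $N$ children of a level-$i$ node fit in intervals of length $2NM^{i-1}\le M^i$, which we lay out with gaps $M^i$.

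Whenever the algorithm is at a leaf $x$, request the name of $x$. This forces a move at every step.

**Offline positions.** For each node $u$ of positive level and each $a$ that it handles, fix a child $f(u,a)$ handling every element of $a$.

Consider a token on $z\ne x$, and let $\ell+1$ be the level of the lowest common ancestor of $z$ and $x$. Let $a_i$ be the name of the level-$i$ ancestor of $x$, and let $u_\ell$ be the level-$\ell$ ancestor of $z$. Siblings have incomparable names, so $u_\ell$ handles $a_\ell$ by Lemma 4.1.

Set $u_{i-1}=f(u_i,a_i)$ for $i=\ell,\dots,1$. This is well defined because $a_{i-1}\in a_i$, so $u_{i-1}$ handles $a_{i-1}$. Keep the token's server at the leaf $\phi(z,x):=u_0$. This leaf serves the request $a_0$.

**Offline cost.** Suppose the algorithm moves from $x$ to $x'$, whose lowest common ancestor is at level $i$. For $z\notin\{x,x'\}$, the leaves $\phi(z,x)$ and $\phi(z,x')$ lie in a common level-$(i-1)$ subtree:

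- If $\ell<i$, both lie in the level-$(i-1)$ ancestor of $z$.
- If $\ell\ge i$, both constructions use the same $u_\ell$ and the same $a_\ell,\dots,a_i$, so they reach the same $u_{i-1}$.

The remaining server moves from $\phi(x',x)$, in the level-$(i-1)$ ancestor of $x'$, to $\phi(x,x')$, in that of $x$.

Every level-$(i-1)$ subtree has diameter at most $(2N/M)\,d(x,x')$. The servers therefore pay at most $(1+2N^2/M)\,d(x,x')$ in total. Apply the token argument and let $M\to\infty$. ∎

### 4.2 Upper Bound

Put $\delta=m^{-1/4}$. Call an HST *separated* if $C_{j+1}\ge\Pi_jC_j$ for all $1\le j<k$. We treat separated HSTs first.

**Epochs.** An *epoch* at a level-$j$ node $v$ is an online procedure that starts at an arbitrary leaf of $v$ and keeps the server inside $v$. It may stop upon reading a request. That request stays pending and is read again as the first request of the next epoch. On stopping, the epoch outputs a probability distribution on $P_j$.

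**Lemma 4.3.** *In a separated HST, every node $v$ of level $j\ge1$ has an epoch procedure with the following properties. If it stops after reading the interval $I$ and outputs $\pi$, then:*

1. *$\pi(U(v))=1$;*
2. *$\mathrm{opt}_u(I)\ge C_j\,\pi(U(u))$ for every level-$j$ node $u$;*
3. *its cost is at most $C_j\big(\mathbb E_{a\sim\pi}[r(a)]+e_j\Pi_j\big)$, where $e_j=(1+8\delta)^{j-1}-1$.*

*Whether or not it stops, its cost and the number of level-1 epochs it runs are bounded independently of the input.*

*Proof.* We use induction on $j$.

For $j=1$, let $S$ be the set of types read so far. Whenever the current leaf does not serve all of $S$, move to a leaf of $v$ that does. If there is none, stop and output the point mass at $S$. Each move is caused by a new type, so the cost is at most $|S|C_1=r(S)C_1$. A level-1 node that does not handle $S$ has no leaf serving all of $I$, which gives property 2.

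**The procedure at level $j+1$.** Let $v$ have level $j+1$. Put
$$p=\lceil\delta\Pi_j\rceil\le2\delta\Pi_j,\qquad \varepsilon=C_{j+1}/p.$$
Keep a counter $x(a)$ for each $a\in P_j$, initially zero. Call $a$ *marked* if $x(a)\ge\varepsilon$, and let $X$ be the current set of marked elements. Repeat the following.

- **Some child of $v$ handles all of $X$.** Stay in the current child if it is such a child, and otherwise move into one. Run an epoch there. If it outputs $\pi'$, add $C_j\pi'(a)$ to each counter $x(a)$.
- **No child handles all of $X$.** Record the *witness* $D={\downarrow}X$, and subtract $\varepsilon$ from $x(a)$ for each $a\in\max D$.

Stop upon recording the $p$-th witness. Output the uniform distribution $\pi$ on the list $D_1,\dots,D_p$ of witnesses.

In the second case $X$ is nonempty and $v$ does not handle $D$. This proves property 1.

**The counters.** Every element of $\max D$ is marked, so counters stay nonnegative. By property 1 for the child, only counters of unmarked elements grow. Hence at all times
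$$0\le x(a)<\varepsilon+C_j\le\frac{2C_{j+1}}{\delta\Pi_j},\tag{5}$$
where the last inequality uses separation.

Let $y(a)$ be the total amount added to $x(a)$, and let $n(a)$ be the number of recorded witnesses $D_i$ with $a\in\max D_i$. Then
$$y(a)=\varepsilon n(a)+x(a),\qquad\sum_a n(a)\le pw_j.\tag{6}$$
Each finished sub-epoch adds $C_j$ to $\sum_a y(a)$. Thus (5) and (6) bound the number of sub-epochs, and the last assertion of the lemma follows by induction.

**Property 2.** Let $v'$ be a level-$(j+1)$ node, and suppose it fails to handle exactly $q$ of the $p$ witnesses. Let $u$ be any child of $v'$. Each of these $q$ witnesses meets $U(u)$. As $U(u)$ is upward closed, each has a maximal element in $U(u)$. By (1) and property 2 for the sub-epochs,
$$\mathrm{opt}_u(I)\ \ge\sum_{a\in U(u)}y(a)\ \ge\ \varepsilon\sum_{a\in U(u)}n(a)\ \ge\ \varepsilon q.$$
Since $\varepsilon q\le C_{j+1}$, inequality (2) gives $\mathrm{opt}_{v'}(I)\ge\varepsilon q=C_{j+1}\pi(U(v'))$.

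**Property 3.** By induction, the sub-epochs cost at most $\sum_a y(a)(r(a)+e_j\Pi_j)$. Split this sum according to (6). The definition of $r$ gives
$$\varepsilon\sum_an(a)\big(r(a)+e_j\Pi_j\big)\le\varepsilon\sum_{i=1}^p r(D_i)+\varepsilon pw_je_j\Pi_j=C_{j+1}\big(\mathbb E_\pi[r]+e_j\Pi_{j+1}\big).$$
By (4) and (5),
$$\sum_ax(a)\big(r(a)+e_j\Pi_j\big)\le|P_j|\cdot\frac{2C_{j+1}}{\delta\Pi_j}\cdot(1+e_j)\Pi_j\le4\delta(1+e_j)\Pi_{j+1}C_{j+1}.$$

It remains to pay for changes of child. Each change requires that some element has become marked since the previous change, or since the start. An element $a$ becomes marked at most $n(a)+1$ times. So there are at most $pw_j+|P_j|\le4\delta\Pi_{j+1}$ changes, each of cost $C_{j+1}$.

Adding the three contributions proves property 3, because $e_{j+1}=e_j+8\delta(1+e_j)$. ∎

**Proposition 4.4.** $c^{\rm det}_{k,m}\le N_{k,m}+O_k(m^{-1/4})\,\Pi_k$.

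*Proof.* On a separated HST, run epochs at the root one after another. By Lemma 4.3, each finished epoch has $\mathrm{opt}_{\rm root}(I)\ge C_k$ and costs at most $C_k(N_{k,m}+e_k\Pi_k)$.

In particular, a finished epoch cannot consist of a single request, for which $\mathrm{opt}_{\rm root}$ is zero. As each epoch runs boundedly many level-1 epochs, every request is eventually served. The unfinished epoch has bounded cost. By (1), the ratio is at most $N_{k,m}+e_k\Pi_k$, and $e_k=O_k(\delta)$.

For other HSTs we use induction on $k$, noting that every 1-level HST is separated. If $C_{j+1}<\Pi_jC_j$, delete level $j$ and attach the nodes of level $j-1$ to their grandparents. This gives a $(k-1)$-level HST and stretches distances by a factor of at most $\Pi_j\le\Pi_{k-1}$. The ratio on the original HST is therefore at most
$$\Pi_{k-1}\,c^{\rm det}_{k-1,m}=O_k(\Pi_{k-1}^2).$$
With $s=w_{k-2}\ge m$, inequality (3) gives
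$$\frac{\Pi_{k-1}^2}{\Pi_k}=\frac{\Pi_{k-1}}{w_{k-1}}\le\frac{s^{k-1}(s+1)}{2^s}=O_k(1/m).\qquad∎$$

### 4.3 Counting Antichains

It remains to compare $N_{k,m}$ with $\Pi_k$. For a subset $Z$ of a poset, let $h(Z)$ and $w(Z)$ be the largest sizes of a chain and of an antichain in $Z$. Call $Z$ *convex* if $a\le b\le c$ and $a,c\in Z$ imply $b\in Z$.

**Lemma 4.5.** *There is an absolute constant $B\ge1$ such that every nonempty convex $Z\subseteq P_j$ satisfies $h(Z)\le B^jw(Z)^{1/4}$.*

*Proof.* Take $B=\max_{s\ge1}2s^{5/4}\big((s+1)/2^s\big)^{1/4}$. The case $j=0$ is trivial. Let $Z\subseteq P_{j+1}$ be convex with $h(Z)\ge2$, and let $a\subset b$ be the ends of a longest chain in $Z$.

The set $Y=b\setminus a$ is convex in $P_j$ and has at least $h(Z)-1$ elements. Put $s=w(Y)$. By Dilworth's theorem and induction,
$$h(Z)\le1+s\,h(Y)\le2B^js^{5/4}.$$
Let $A\subseteq Y$ be an antichain of size $s$. The downsets $a\cup{\downarrow}A'$, for $A'\subseteq A$ of size $\lceil s/2\rceil$, lie between $a$ and $b$ and hence in $Z$. They are pairwise incomparable, since each meets $A$ exactly in $A'$. So $w(Z)\ge2^s/(s+1)$, and the choice of $B$ completes the induction. ∎

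**Lemma 4.6.** *Let $X\subseteq P_j$ and $d\ge1$. Suppose each element of $X$ is comparable to at most $d$ elements of $X$, itself included. Then $|X|\le5B^jd^{1/4}w_j$.*

*Proof.* Put $T=\lceil B^j(2d)^{1/4}\rceil$. Partition $X$ into at most $w_j$ chains. Cut each into segments of $T$ elements, discarding fewer than $T$ elements per chain. If there are $n$ segments, then $|X|\le(n+w_j)T$.

Let $a_i$ and $b_i$ be the bottom and top of segment $i$. By Lemma 4.5, the interval $[a_i,b_i]$ of $P_j$ contains an antichain of size at least $(T/B^j)^4\ge2d$.

Say that distinct segments $i,i'$ *conflict* if $a_i\le b_{i'}$ or $a_{i'}\le b_i$. Each segment conflicts with at most $2(d-1)$ others. We can therefore choose at least $n/(2d)$ segments with no conflicts among them.

Elements of different chosen intervals are distinct and incomparable. So the antichains in these intervals together form an antichain of size at least $n$. Hence $n\le w_j$, and $|X|\le2Tw_j\le5B^jd^{1/4}w_j$. ∎

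**Lemma 4.7.** *For $0<\lambda\le1$,*
$$\sum_{A\subseteq P_j\ \mathrm{antichain}}\lambda^{|A|}\ \le\ \exp\big(10B^jw_j\sqrt\lambda\big).$$
*In particular, $\ln|P_{j+1}|\le10B^jw_j$.*

*Proof.* Let $Q(X)$ be the same sum over antichains contained in $X$. Define
$$R=5B^jw_j,\qquad d_n=\max\{1,(n/R)^4\},\qquad p_n=\sqrt{\lambda/d_n},\qquad F(n)=\prod_{i=1}^n(1+p_i).$$
The numbers $p_n$ are nonincreasing and at most 1. We prove $Q(X)\le F(|X|)$ by induction on $n=|X|$, the case $n=0$ being trivial.

By Lemma 4.6, some $a\in X$ is comparable to exactly $d$ elements of $X$, itself included, where $d\ge d_n$. Separating the antichains that contain $a$ from the others gives
$$Q(X)\le F(n-1)+\lambda F(n-d)\le F(n-1)\Big(1+\frac{\lambda}{(1+p_n)^{d-1}}\Big).$$
Now $(1+p_n)^{d-1}\ge1+(d-1)p_n\ge d_np_n=\lambda/p_n$, so $Q(X)\le F(n)$. Finally,
$$\ln F(n)\le\sum_{i\ge1}p_i\le\sqrt\lambda\int_0^\infty\min\{1,(R/s)^2\}\,ds=2R\sqrt\lambda.$$
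The last assertion follows by taking $\lambda=1$, because $D\mapsto\max D$ is injective. ∎

**Proposition 4.8.** $N_{k,m}=\Theta_k(\Pi_k)$.

*Proof.* We already know that $N_{k,m}\le\Pi_k$. For the lower bound we may assume that $m$ is large in terms of $k$, since smaller values only affect the constant.

Put $\lambda_j=(100B^j)^{-2}$ and $\alpha_j=1/(10\ln(1/\lambda_j))$. By Lemma 4.7, the number of antichains in $P_j$ of size at most $\alpha_jw_j$ is at most
$$\lambda_j^{-\alpha_jw_j}e^{w_j/10}=e^{w_j/5}\le2^{w_j/2}.\tag{7}$$

Let $\gamma_0=1$ and $\gamma_{j+1}=\alpha_j\gamma_j/2$. Call $a\in P_j$ *light* if $r(a)<\gamma_j\Pi_j$. No element of $P_0$ is light. We show by induction that $P_{j+1}$ has at most $2^{w_j/2}$ light elements, for $0\le j<k$.

By the induction hypothesis, (3), and the assumption that $m$ is large, $P_j$ has at most $\alpha_jw_j/2$ light elements. Hence every $D\in P_{j+1}$ with $|\max D|>\alpha_jw_j$ satisfies
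$$r(D)\ge\tfrac12\alpha_jw_j\cdot\gamma_j\Pi_j=\gamma_{j+1}\Pi_{j+1}.$$
Now (7) completes the induction.

Since $|P_k|\ge2^{w_{k-1}}-1>2^{w_{k-1}/2}$, some element of $P_k$ is not light. ∎

Propositions 4.2, 4.4 and 4.8 prove Theorem 1.1.

## 5 Randomized Competitive Ratio on HSTs

### 5.1 Lower Bound

Let $M$ be a large integer and set $C_j=M^j$.

**Request sequences.** For $i\in P_0$, let $\sigma_i$ be a single request of type $i$. For $D\in P_{j+1}$, let $\sigma_D$ be the concatenation of the sequences $\sigma_a^M$ over $a\in D$, in a fixed order. Here $\sigma^M$ denotes $M$ repetitions of $\sigma$.

**Lemma 5.1.** *Let $v$ have level $j$ and let $a\in P_j$.*

1. *If $v$ does not handle $a$, then $\mathrm{opt}_v(\sigma_a)\ge M^j$.*
2. *If $v$ handles $a$, then $\sigma_a^M$ can be served inside $v$, from any of its leaves, at cost at most $b_jM^j$, where $b_j$ does not depend on $M$.*

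*Proof.* For $j=0$ the costs are $\infty$ and $0$ respectively, so we take $b_0=0$. Let $v$ have level $j+1$ and let $D\in P_{j+1}$.

If $v$ does not handle $D$, every child $u$ fails to handle some $a\in D$. By (1), $\mathrm{opt}_u(\sigma_D)\ge M\cdot M^j$. Now apply (2).

If $v$ handles $D$, move into a child handling all of $D$. Serve there the $M|D|$ blocks $\sigma_a^M$ that make up $\sigma_D^M$. This costs at most $(1+|P_j|b_j)M^{j+1}$. ∎

**The instance.** For $S\in P_1$, let $W_S$ be a leaf serving exactly the types in $S$. For $D\in P_{j+1}$ with $j\ge1$, let $W_D$ be a level-$j$ node with children $W_a$ for $a\in D$. By induction, $W_D$ handles exactly the elements of $D$.

Take an antichain $A\subseteq P_{k-1}$ of size $2h$, where $h=\lfloor w_{k-1}/2\rfloor$, and split it into pairs. For every set $H$ containing one element of each pair, give the root a child $W_{{\downarrow}H}$. This child handles $a\in A$ exactly when $a\in H$. (A type served by no leaf is never requested and may be redefined arbitrarily.)

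A round consists of $h$ blocks. In block $t$, choose $a_t$ uniformly from the $t$-th pair and issue $\sigma_{a_t}^M$. All choices are independent.

**Analysis.** Fix a deterministic algorithm. With probability $1/2$, the child containing its server at the start of block $t$ does not handle $a_t$. The algorithm then pays at least $M^k$, either by leaving that child or by Lemma 5.1. Its expected cost per round is at least $hM^k/2$.

An offline server moves into the child with $H=\{a_1,\dots,a_h\}$ and pays at most $M^k+hb_{k-1}M^{k-1}$ for the round. Repeat rounds indefinitely, apply Yao's principle [15], and let $M\to\infty$. This gives $c^{\rm rand}_{k,m}\ge h/2$.

*Proof of Corollary 1.4.* In $P_1$, consider the downsets generated by $\{1,2\}$, by $\{1,3\}$, and by $\{2,3\}$, together with $\{\{1\},\{2\},\{3\}\}$. These are distinct and have three elements each, so $w_2\ge4$. By (3), $w_3\ge6$, $w_4\ge20$, and $w_j$ grows as a tower of height $j-O(1)$.

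The lower bound just proved gives the first claim. The second follows from Proposition 4.2, since $N_{k,m}\ge w_{k-1}$. ∎

### 5.2 Upper Bound

As in [5, 9], we prune the tree and run a general MTS algorithm. First delete all leaves that serve no type, and all nodes left without leaves. For a remaining level-$j$ node $v$, put $L(v)=P_j\setminus U(v)$. This is a downset. It is nonempty by induction, since $v$ handles $L(u)$ for each child $u$. Thus $L(v)\in P_{j+1}$.

**Lemma 5.2.** *Suppose $v,v'$ have the same level and $L(v)\subseteq L(v')$. Then there is a map from the leaves of $v$ to those of $v'$ that does not increase distances and sends each leaf to one serving at least the same types.*

*Proof.* This is clear for leaves. Otherwise let $u$ be a child of $v$. Since $v$ handles $L(u)$, so does $v'$. Hence $L(u)\subseteq L(u')$ for some child $u'$ of $v'$. Map $u$ into $u'$ by induction. Leaves in different children of $v$ are already at the largest distance possible at this level, so the combined map does not increase distances. ∎

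If two siblings have the same value of $L$, we may therefore delete one of them. The other values of $L$ do not change, and the optimum increases by at most a constant accounting for the starting point.

After all such deletions, a level-$j$ node has at most $|P_j|$ children. By Lemma 4.7, the number $n$ of leaves satisfies
$$\ln n\le\sum_{j=1}^k\ln|P_j|\le10kB^{k-1}w_{k-1}.$$

Bubeck, Cohen, Lee and Lee [3, Theorem 1.1] give an $O(k\log n)$-competitive randomized algorithm for MTS on every $n$-point tree metric of combinatorial depth $k$. It applies to MSS by replacing infinite costs with twice the diameter, which pays for a round trip to the requested set. Running it on the pruned tree gives ratio $2^{O(k)}w_{k-1}$. This completes the proof of Theorem 1.3.

## 6 Open Problems

Our HST bounds are tight for every fixed depth, but their constants depend on that depth. We do not know whether $c^{\rm det}_{k,m}=O(N_{k,m})$ and $c^{\rm rand}_{k,m}=O(w_{k-1})$ hold with absolute constants.

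We have not determined the leading constant of the randomized ratio, or the second-order term of $c^{\rm det}_{2,m}$. Finally, our lower bound on the line is for deterministic algorithms only.
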